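\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Tr}{\operatorname{Trace}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{Edge Universality in Wigner Random Matrices\\ without Counting Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Soshnikov's theorem that the largest eigenvalues of a hermitian or real symmetric Wigner matrix with sub-Gaussian entries have the same limiting law as in the G.U.E. or the G.O.E. The proof uses positivity of Taylor coefficients and the rotation invariance of the Gaussian ensembles. It needs no enumeration of paths, no local semicircle law, and no symmetry of the laws of the entries.
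\end{abstract}

\section{Introduction and Statement of the Results}

This paper concerns the largest eigenvalues of self-adjoint random matrices with independent entries. There are two symmetry classes, and one argument will cover both.

\subsection{Hermitian Wigner Matrices}

Let $W=W_n$ be an $n\times n$ random hermitian matrix satisfying the following conditions.

\begin{enumerate}
\item[(i)] The entries $W_{ij}$, $i\le j$, are independent and have mean zero.
\item[(ii)] For $i<j$,
\begin{equation}\label{var}
\E|W_{ij}|^2=1/n,\qquad \E W_{ij}^2=0 .
\end{equation}
\item[(iii)] There is a constant $K\geq 2$ such that for all $n$ and all $i\le j$,
\begin{equation}\label{subg}
\E|W_{ij}|^{2p}\le (Kp/n)^p,\qquad p=1,2,\dots
\end{equation}
\end{enumerate}
The law of $W_{ij}$ may depend on $i$, $j$ and $n$.

\subsection{Real Symmetric Wigner Matrices}

Here $W$ is real symmetric, (i) and (iii) are unchanged, and (ii) becomes $\E W_{ij}^2=1/n$ for $i<j$.

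\medskip
The basic examples are the Gaussian Unitary and Orthogonal Ensembles. Their densities are proportional to $\exp(-\frac{\beta n}{4}\Tr G^2)$, with $\beta=2$ (G.U.E.) and $\beta=1$ (G.O.E.). We write $G=G_n$ for the Gaussian matrix in the symmetry class of $W$. It satisfies (i)--(iii).

In this normalization the semicircle law is supported on $[-2,2]$. For a $d\times d$ hermitian matrix $X$ with eigenvalues $\lambda_1(X)\ge\dots\ge\lambda_d(X)$ we put
\[
\theta_j(X)=d^{2/3}\bigl(\lambda_j(X)-2\bigr).
\]
The Gaussian edge was analysed by Forrester \cite{F} and by Tracy and Widom \cite{TW1,TW2}. For each $\beta$ there are random variables $\chi_1\ge\chi_2\ge\cdots$, the points of the Airy process, such that for every $k$
\begin{equation}\label{TW}
\bigl(\theta_1(G_n),\dots,\theta_k(G_n)\bigr)\longrightarrow(\chi_1,\dots,\chi_k)\quad\text{in distribution}.
\end{equation}
This form of the statement is \cite[Theorem 1.1]{RRV}. The law of $\chi_1$ is the Tracy--Widom distribution.

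\subsection*{Main Result}

{\it Let $W_n$ be a hermitian or real symmetric Wigner matrix as above. For every fixed $k$, the vector $(\theta_1(W_n),\dots,\theta_k(W_n))$ converges in distribution to the limit $(\chi_1,\dots,\chi_k)$ of the G.U.E. or the G.O.E., respectively.}

\medskip
\noindent{\it Remarks}
\begin{enumerate}
\item The theorem is due to Soshnikov \cite{So}, whose matrix is $A_n=W_n/2$. He assumes in addition that the entries have symmetric laws and that their real and imaginary parts are independent. Applying the result to $-W_n$ gives the smallest eigenvalues.

\item The proof in \cite{So} classifies closed paths of length of order $n^{2/3}$ by their self-intersections, continuing \cite{SS}. Feldheim and Sodin \cite{FS} gave a second proof, which reduces non-backtracking paths to diagrams and then treats multiple edges and backtracking separately. Banerjee \cite{B} proposed an encoding of paths that allows non-symmetric laws.

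\item Another group of proofs first establishes a local semicircle law and then replaces the entries one at a time. It includes Tao and Vu \cite{TV} (vanishing third moment), Erd\H{o}s, Yau and Yin \cite{EYY} (no condition on the third moment), and Lee and Yin \cite{LY} (optimal tail condition). Kwak's recent operator version of the theorem \cite{K} also rests on local laws. Thus the statement above is known, and the contribution of this paper is the proof.

\item The closest precedent for our method is the work of Bandeira and van Handel \cite{BvH}. They bound trace moments by those of a smaller matrix, by comparing numbers of embeddings, and finish with a crude norm estimate. Lemma 5 below adapts that idea. Positivity is used in \cite{BvH} for upper bounds. We use it to bound the \emph{difference} between two ensembles, and this is what gives access to the limiting law. The passage from Laplace transforms to eigenvalues in \S 5 follows the scheme of \cite{So}.
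\end{enumerate}

We now describe the argument. For $t>0$ and $s\in\R$ let
\[
L_t(X)=\sum_j e^{t\theta_j(X)},\qquad N_s(X)=\#\{j:\theta_j(X)>s\}.
\]
A product $F=L_{t_1}\cdots L_{t_k}$ is a power series in the matrix entries with nonnegative coefficients. Hence so is $\Psi(Y)=\E F(G+Y)$, and $|\E F(W)-\E F(G)|$ is at most a weighted sum of coefficients of $\Psi$. Since two moments of $W$ and $G$ agree off the diagonal, the only monomials that enter are those in which each off-diagonal variable has exponent $0$ or at least $3$.

We estimate these coefficients one degree $m$ at a time, by evaluating $\Psi$ at a matrix made of $R$ randomly placed blocks of size $m$. Each connected component of a monomial can fall in any of the blocks, and this gains a factor $R^{-m/6}$. By rotation invariance, what remains is a bound on $\Psi$ at a small multiple of a projection of rank $Rm$. Such a perturbation of $G$ is dominated by adding $Rm$ rows and columns, which is again a Gaussian ensemble. Every step may lose a factor $C^m$, because the gain $R^{-m/6}$ absorbs it.

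We also obtain the convergence of correlation functions. Let $\rho_{n,k}(Q)$, $Q\subset\R^k$, be the expected number of $k$-tuples of distinct indices with $(\theta_{j_1}(W),\dots,\theta_{j_k}(W))\in Q$.

\begin{theoremA}
For every $k$, the measures $\rho_{n,k}$ converge vaguely to the $k$-point correlation measure of the process $\{\chi_j\}$.
\end{theoremA}

In \S 2 we state the comparison estimate, Theorem 1, and collect the classical facts that we use. The perturbed Gaussian matrix is studied in \S 3, and Theorem 1 is proved in \S 4. The Main Result and Theorem A are derived in \S 5.

\section{Traces of Exponentials of Wigner Matrices}

Fix $k\ge1$ and $t_1,\dots,t_k>0$. For $n\times n$ hermitian $X$ set
\begin{equation}\label{F}
F(X)=\prod_{i=1}^kL_{t_i}(X)=\prod_{i=1}^k\Tr\exp\bigl(t_in^{2/3}(X-2)\bigr).
\end{equation}
The letter $C$ denotes positive constants that may depend on $K,k,t_1,\dots,t_k$, but not on $n$ or on the integers $m,r,R$ used below.

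\begin{theorem}
For all sufficiently large $n$,
\[
|\E F(W)-\E F(G)|\le Cn^{-1/15}.
\]
\end{theorem}

Apart from \eqref{TW}, we quote three facts about random matrices.

\medskip
\noindent{\bf (a) The G.U.E.} Its eigenvalues form a determinantal process with a positive semidefinite kernel \cite[\S 3.2]{AGZ}. By Hadamard's inequality, its $p$-point correlation function is therefore at most the product of the one-point functions. Moreover (\cite{HT}, \cite[Lemma 3.3.1]{AGZ}),
\begin{equation}\label{HT}
\E\Tr e^{uG}=n\,e^{u^2/2n}\sum_{p=0}^{n-1}\frac{u^{2p}}{p!\,(p+1)!}\prod_{j=1}^p\Bigl(1-\frac jn\Bigr).
\end{equation}

\noindent{\bf (b) Superposition} \cite[Theorem 4.3]{FR}. Let $G$ and $G'$ be independent G.O.E. matrices of sizes $n\ge2$ and $n+1$, both with off-diagonal variance $1/n$. Merge their eigenvalues into one list $\mu_1\ge\dots\ge\mu_{2n+1}$. Then $(\mu_2,\mu_4,\dots,\mu_{2n})$ is distributed as the spectrum of the G.U.E. of size $n$.

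\medskip
\noindent{\bf (c) The $\varepsilon$-net bounds} \cite[\S\S 4.4, 4.6]{V}. Let $Z$ be a $d\times d$ hermitian matrix whose entries on and above the diagonal are independent and centered, with $\E|Z_{ij}|^{2p}\le(K_0p)^p$ for all $p$. Then
\begin{equation}\label{net}
\E\|Z\|^m\le C(K_0)^m\,(d+m)^{m/2},\qquad m\ge1 .
\end{equation}
If $B$ is an $n\times r$ matrix of independent Gaussian entries, distributed as the off-diagonal entries of $G_n$, and $r/n\to0$, then $\|B^*B-I\|\to0$ in probability. (For complex matrices, separate real and imaginary parts.)

\medskip
Facts (a) and (b) serve only to prove the following Gaussian bounds. The use of (b) to transfer tail estimates from the G.U.E. to the G.O.E. is taken from Ledoux \cite{L}.

\begin{lemma}
In both Gaussian ensembles, for every $p\ge1$, every compact $J\subset(0,\infty)$ and every $s\in\R$,
\[
\sup_{n\ge2}\,\sup_{t\in J}\E L_t(G_n)^p<\infty,\qquad \sup_{n\ge2}\E e^{N_s(G_n)/8}<\infty .
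\]
\end{lemma}

\begin{proof}
Consider first the G.U.E. Put $u=tn^{2/3}$ and $x=ue^{-u/2n}$. The product in \eqref{HT} is at most $e^{-p^2/2n}\le e^{(u^2-2up)/2n}$. Also
\[
\sum_{p\ge0}\frac{x^{2p}}{p!\,(p+1)!}=\frac1{2\pi}\int_{-2}^2e^{xy}\sqrt{4-y^2}\,dy\le x^{-3/2}e^{2x},
\]
by $\sqrt{4-y^2}\le2\sqrt{2-y}$. Since $2x\le2u-u^2/n+u^3/4n^2$, we get
\[
\E L_t\le n\,e^{u^2/n-2u}\,x^{-3/2}e^{2x}\le t^{-3/2}e^{t+t^3}.
\]
Expand $L_t^p$ and group the terms according to which indices coincide. The bound on correlation functions in (a) gives $\E L_t^p\le\sum_\sigma\prod_{b\in\sigma}\E L_{|b|t}$, where $\sigma$ runs over the partitions of $\{1,\dots,p\}$. In the same way,
\[
\E e^{N_s}=\sum_{p\ge0}(e-1)^p\,\E\binom{N_s}{p}\le\exp\bigl((e-1)\E N_s\bigr)\le\exp\bigl(2e^{-s}\E L_1\bigr).
\]

For the G.O.E., use the notation of (b) and let $f\ge0$ be nondecreasing. Put $S=\Tr f(G)$, $S'=\Tr f(G')$ and $U=\sum_jf(\mu_{2j})$. One of the two spectra does not contribute $\mu_1$, so $\min(S,S')\le\sum_{j\ge2}f(\mu_j)\le2U$. By interlacing, $S'$ is stochastically larger than $S$. Hence
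\[
\P(S>y)^2\le\P(S>y)\,\P(S'>y)\le\P(2U>y).
\]
Take $f(\lambda)=\exp(tn^{2/3}(\lambda-2))$, and then the indicator of $\{n^{2/3}(\lambda-2)>s\}$. Both claims follow from the bounds just proved for the G.U.E.
\end{proof}

\section{The Perturbed Gaussian Model}

For a \emph{real} symmetric $n\times n$ matrix $Y$, in both symmetry classes, define
\[
\Psi(Y)=\E F(G+Y).
\]
Let $P_r$ be the diagonal projection onto the first $r$ coordinates.

The letter $e$, as an index, denotes a pair $\{i,j\}$ with $i\le j$. It is a \emph{loop} if $i=j$, and we write $X_e=X_{ij}$. Expanding the exponentials in \eqref{F} shows that $F(X)$ is a power series with nonnegative coefficients in the variables $X_e$ and $\overline{X_e}$. The sum of the absolute values of its terms is at most $n^k\exp(Cn^{2/3}\sum_{i,j}|X_{ij}|)$. By \eqref{subg}, we may therefore take expectations term by term when $X=W$ or $X=G+Y$. All the moments $\E\, G_e^a\overline{G_e}{}^{\,b}$ are nonnegative. Consequently
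\begin{equation}\label{series}
\Psi(Y)=\sum_\alpha\psi_\alpha Y^\alpha,\qquad Y^\alpha=\prod_eY_e^{\alpha_e},\qquad \psi_\alpha\ge0,
\end{equation}
and the series converges everywhere. Let $\Psi_m$ be its homogeneous part of degree $m$.

\begin{lemma}
If $Y$ has rank at most $r$, then
\begin{equation}\label{rank}
|\Psi_m(Y)|\le\|Y\|^m\,\Psi_m(P_r).
\end{equation}
If $\psi_\alpha\ne0$, then $\sum_{j\ne i}\alpha_{\{i,j\}}$ is even for every $i$.
\end{lemma}

\begin{proof}
The law of $G$ is invariant under orthogonal conjugation. So $\Psi(OYO^T)=\Psi(Y)$ for orthogonal $O$, and the same holds for each $\Psi_m$. We may thus assume $Y=\operatorname{diag}(y_1,\dots,y_r,0,\dots,0)$, and then \eqref{rank} follows from $\psi_\alpha\ge0$. For the second claim, let $O$ be the reflection of the $i$th coordinate.
\end{proof}

Small perturbations of fixed rank are known not to affect the edge \cite{P,BV}. We need only an upper bound, though for growing rank, and it follows from the min-max principle.

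\begin{lemma}
For all sufficiently large $n$ and all $1\le r\le n^{19/20}$,
\[
\Psi(P_r/16)\le C\exp(Crn^{-1/3}).
\]
\end{lemma}

\begin{proof}
Add $r$ rows and columns to $G$, keeping the variances of the entries:
\[
H=\begin{pmatrix}G&B\\B^*&D\end{pmatrix}=\kappa\, G_{n+r},\qquad\kappa=\sqrt{1+r/n}.
\]
Let $\Omega$ be the event that $B^*B\ge I/4$ and $\|D\|\le1$. It is independent of $G$, and by (c) it has probability at least $1/2$ for large $n$. On $\Omega$, the orthogonal projection $\Pi$ onto the range of $B$ has rank $r$, and $BB^*\ge\Pi/4$.

Assume that $\Omega$ occurs. For $x\le3$ and a vector $u$ of length $n$, put $z=(u,B^*u/4)$. Since $D-x\ge-4$,
\begin{align*}
\langle z,(H-x)z\rangle&\ge\langle u,(G-x)u\rangle+\tfrac12|B^*u|^2-\tfrac14|B^*u|^2\\
&\ge\langle u,(G+\Pi/16-x)u\rangle .
\end{align*}
Write $\nu_j=\lambda_j(G+\Pi/16)$. Take $x=\min(\nu_j,3)$ and let $u$ range over the span of the top $j$ eigenvectors of $G+\Pi/16$. The min-max principle gives $\lambda_j(H)\ge\min(\nu_j,3)$. If $\nu_j>3$, then $\lambda_j(H)\ge3$, while $\nu_j\le\lambda_j(G)+1\le\lambda_j(H)+1$ by interlacing. So in all cases
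\[
\nu_j-2\le\max\bigl\{\lambda_j(H)-2,\ 2(\lambda_j(H)-2)\bigr\}.
\]
Next, since $2(\kappa-1)\le r/n$,
\[
n^{2/3}(\lambda_j(H)-2)\le\kappa^{-1/3}\theta_j(G_{n+r})+rn^{-1/3}.
\]
With $t_i'=\kappa^{-1/3}t_i\in[t_i/2,t_i]$ we conclude that, on $\Omega$,
\[
F(G+\Pi/16)\le e^{Crn^{-1/3}}\prod_{i=1}^k\bigl(L_{t_i'}(G_{n+r})+L_{2t_i'}(G_{n+r})\bigr).
\]
The last product has bounded expectation, by H\"older's inequality and Lemma 1. The projection $\Pi$ is independent of $G$, so the orthogonal or unitary invariance of $G$ gives $\E[\mathbf 1_\Omega F(G+\Pi/16)]=\P(\Omega)\Psi(P_r/16)$. The lemma follows.
\end{proof}

\section{Proof of Theorem 1}

\begin{definition}
Let $\A_m$ be the set of multi-indices $\alpha$ of total degree $m$ whose nonzero components are at least $2$ on loops and at least $3$ on all other pairs. Put
\[
w(\alpha)=\prod_{e:\,\alpha_e>0}\alpha_e^{\alpha_e/2},\qquad T_m=n^{-m/2}\sum_{\alpha\in\A_m}\psi_\alpha\,w(\alpha).
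\]
\end{definition}

The next lemma is the only step in which the moments of $W$ are compared with those of $G$.

\begin{lemma}
$\displaystyle|\E F(W)-\E F(G)|\le\sum_{m\ge2}(2K)^{m/2}\,T_m$.
\end{lemma}

\begin{proof}
Put $c_e(d)=(2Kd/n)^{d/2}$ if $d\ge3$, or if $d=2$ and $e$ is a loop. Put $c_e(d)=0$ for the other $d\ge1$. Let $\Lambda$ be the linear functional with $\Lambda(1)=0$ and $\Lambda(Y^\alpha)=\prod_{e:\,\alpha_e>0}c_e(\alpha_e)$ for $\alpha\ne0$. The right side of the lemma equals $\Lambda(\Psi)$. Since $F$ has nonnegative coefficients, it suffices to prove
\begin{equation}\label{mono}
|\E M(W)-\E M(G)|\le\Lambda\bigl(\E M(G+Y)\bigr)
\end{equation}
for each monomial $M(X)=\prod_eM_e(X_e)$. Here $M_e(x)=x^{a_e}\bar x^{b_e}$ has degree $d_e$, and the product is over the pairs with $d_e\ge1$.

Let $g_e=\E M_e(G_e)\ge0$. Then $|\E M_e(W_e)-g_e|\le c_e(d_e)$. Indeed, when $c_e(d_e)=0$ the two moments agree by (i) and (ii). Otherwise each of them has modulus at most $(Kd_e/n)^{d_e/2}$, by \eqref{subg} and the Cauchy--Schwarz inequality. By independence,
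\[
|\E M(W)-\E M(G)|\le\sum_{S\ne\emptyset}\ \prod_{e\in S}c_e(d_e)\prod_{e\notin S}g_e ,
\]
where $S$ runs over sets of pairs occurring in $M$. On the other hand, $\E M_e(G_e+Y_e)$ is a polynomial in $Y_e$ with nonnegative coefficients, leading term $Y_e^{d_e}$ and constant term $g_e$. Keeping only these two terms in each factor of $\E M(G+Y)$ gives \eqref{mono}.
\end{proof}

To estimate $T_m$ we evaluate $\Psi_m$ at a random matrix with large nonnegative moments. Let $g$ be standard normal. Let $b$ be independent of $g$, equal to $2$ with probability $1/3$ and to $-1$ with probability $2/3$. Then $\E b=0$ and $\E b^d\ge1$ for $d\ge2$. For a large enough absolute constant $C_0$, the sub-Gaussian variable $\zeta=C_0\,b\,|g|$ therefore satisfies
\begin{equation}\label{zeta}
\E\zeta=0,\qquad\E\zeta^d\ge d^{d/2}\quad(d\ge2).
\end{equation}
Let $Z_d$ be the real symmetric $d\times d$ matrix with independent copies of $\zeta$ on and above the diagonal. It satisfies \eqref{net}.

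\begin{lemma}
If $m\ge2$ and $R\ge1$ are integers with $Rm\le n$, then
\[
T_m\le C^mR^{-m/6}\,\Psi_m(P_{Rm}).
\]
\end{lemma}

\begin{proof}
Let $Y^0=Z_m\oplus\dots\oplus Z_m\oplus0$ be the $n\times n$ matrix with $R$ \emph{identical} diagonal blocks $Z_m$. Put $Y_{ij}=Y^0_{\pi(i)\pi(j)}$, where $\pi$ is an independent uniform permutation. Then $Y$ has rank at most $Rm$ and norm $\|Z_m\|$. By \eqref{rank} and \eqref{net},
\begin{equation}\label{upper}
\sum_{|\alpha|=m}\psi_\alpha\,\E Y^\alpha=\E\Psi_m(Y)\le C^mm^{m/2}\,\Psi_m(P_{Rm}).
\end{equation}
For fixed $\pi$, each $Y^\alpha$ is either zero or a monomial in independent copies of $\zeta$. Hence $\E[Y^\alpha\mid\pi]\ge0$ for all $\alpha$.

Now fix $\alpha\in\A_m$ with $\psi_\alpha\ne0$. Consider the graph formed by the pairs $e$ with $\alpha_e>0$ and their endpoints. Suppose it has $v$ vertices and $c$ connected components. We claim that
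\begin{equation}\label{graph}
v\le m/2,\qquad v\le c+m/3 .
\end{equation}
The second inequality holds because at most $m/3$ edges are not loops. For the first, note that each number $\sum_{j\ne i}\alpha_{\{i,j\}}$ is even by Lemma 2, so it is $0$ or at least $4$. Thus $2\alpha_{\{i,i\}}+\sum_{j\ne i}\alpha_{\{i,j\}}\ge4$ at every vertex $i$ of the graph. These quantities add up to $2m$.

Call $\pi$ \emph{good} if it sends each component into one of the $R$ blocks. For good $\pi$, every $Y_e$ with $\alpha_e>0$ is an entry of $Z_m$. Several pairs may correspond to the same entry, in which case their exponents add. Since $(a+a')^{(a+a')/2}\ge a^{a/2}a'^{\,a'/2}$, \eqref{zeta} gives $\E[Y^\alpha\mid\pi]\ge w(\alpha)$.

The restriction of $\pi$ to the $v$ vertices is uniform among at most $n^v$ injections. To build a good one, choose a block for each component, in $R^c$ ways, and then place the vertices one at a time. Each vertex has at least $m-v\ge m/2$ free positions. Using \eqref{graph} and $n/m\ge R$, we find
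\[
\P(\pi\text{ is good})\ge R^c\Bigl(\frac m{2n}\Bigr)^{v}\ge R^{\,c+m/2-v}\Bigl(\frac m{2n}\Bigr)^{m/2}\ge R^{m/6}\Bigl(\frac m{2n}\Bigr)^{m/2}.
\]
So the left side of \eqref{upper} is at least $R^{m/6}(m/2)^{m/2}\,T_m$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $2\le m\le n^{3/4}$ and take $R=\lfloor n^{1/5}\rfloor$, so that $Rm\le n^{19/20}$. By \eqref{series} and Lemma 3,
\[
\Psi_m(P_{Rm})\le16^m\,\Psi(P_{Rm}/16)\le C\,16^m\exp(CRmn^{-1/3})\le C^m .
\]
Lemma 5 then gives $T_m\le(Cn^{-1/30})^m$.

For $m>n^{3/4}$ no blocks are needed. Put $\tau=n^{2/3}\sum_it_i$. Since $\Psi(yI)=e^{\tau y}\Psi(0)$, we have $\Psi_m(I)=\Psi(0)\tau^m/m!$. Also $\Psi(0)\le C$ by Lemma 1 and H\"older's inequality. By \eqref{zeta}, \eqref{rank} with $r=n$, and \eqref{net},
\begin{align*}
T_m\le n^{-m/2}\,\E\Psi_m(Z_n)&\le C^m\Bigl(1+\frac mn\Bigr)^{m/2}\frac{\tau^m}{m!}\\
&\le C^m\Bigl(\frac\tau m+\frac\tau{\sqrt{mn}}\Bigr)^m\le(Cn^{-1/12})^m .
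\end{align*}
Lemma 4 now bounds $|\E F(W)-\E F(G)|$ by $\sum_{m\ge2}(Cn^{-1/30})^m$, which is $O(n^{-1/15})$.
\end{proof}

\section{Proof of Universality at the Edge}

Let $N_s^\infty=\#\{j:\chi_j>s\}$. Let $\mathcal S$ be the set of real numbers that are not atoms of the law of any $\chi_j$. Its complement is at most countable. For integers $m_i\ge0$,
\begin{equation}\label{dual}
\{N_{s_i}\le m_i\text{ for all }i\}=\{\theta_{m_i+1}\le s_i\text{ for all }i\}.
\end{equation}
By \eqref{TW} and Lemma 1, for $s_1,\dots,s_k\in\mathcal S$ the vector $(N_{s_i}(G_n))_{i\le k}$ therefore converges to $(N^\infty_{s_i})_{i\le k}$, in distribution and with all joint moments. Moreover $\E e^{N_s^\infty/8}<\infty$ for every $s$.

\begin{lemma}
For every $k$ and all $s_1,\dots,s_k\in\mathcal S$, not necessarily distinct,
\[
\E\prod_{i=1}^kN_{s_i}(W_n)\longrightarrow\E\prod_{i=1}^kN^\infty_{s_i}.
\]
\end{lemma}

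\begin{proof}
Regard the two sides as functions $\Phi_n^W(s)$ and $\Phi(s)$ of $s\in\R^k$, and define $\Phi_n^G$ in the same way. We have just seen that $\Phi_n^G\to\Phi$ almost everywhere. Since $N_s\le e^{-us}L_u$ for $u>0$, Lemma 1 gives $\Phi_n^G(s)\le C(u)e^{-u\cdot s}$ for every $u\in(0,\infty)^k$.

Fix $t\in(0,\infty)^k$. Choosing $u_i=2t_i$ where $s_i\ge0$ and $u_i=t_i/2$ where $s_i<0$, we obtain an integrable majorant for $e^{t\cdot s}\Phi^G_n(s)$. Hence $\int e^{t\cdot s}\Phi_n^G\,ds\to\int e^{t\cdot s}\Phi\,ds<\infty$. The identity $L_t=t\int e^{ts}N_s\,ds$, for scalar $t>0$, shows that
\[
\int_{\R^k}e^{t\cdot s}\bigl(\Phi_n^W(s)-\Phi_n^G(s)\bigr)\,ds=\frac{\E F(W)-\E F(G)}{t_1\cdots t_k},
\]
and this tends to zero by Theorem 1.

Thus the Laplace transforms of the finite measures $e^{s_1+\dots+s_k}\Phi_n^W(s)\,ds$ converge, in a neighbourhood of the origin, to that of $e^{s_1+\dots+s_k}\Phi(s)\,ds$. By the continuity theorem for Laplace transforms, the measures converge weakly. In particular $\int_Q\Phi_n^W\to\int_Q\Phi$ for every bounded box $Q$.

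The function $\Phi_n^W$ is nonincreasing in each variable. So $\Phi_n^W(s)$ lies between its averages over $s+[0,\varepsilon]^k$ and over $s+[-\varepsilon,0]^k$. By dominated convergence, $\Phi$ is continuous at every point of $\mathcal S^k$. Letting $n\to\infty$ and then $\varepsilon\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $Q=\prod_i(s_i,s_i']$ have all its endpoints in $\mathcal S$. By inclusion-exclusion, the number of $k$-tuples of distinct indices with $(\theta_{j_1},\dots,\theta_{j_k})\in Q$ is a fixed polynomial in the counts $N_{s_i}$ and $N_{s_i'}$. By Lemma 6, $\rho_{n,k}(Q)$ converges to the corresponding quantity for $\{\chi_j\}$. As $\mathcal S$ is dense, this gives vague convergence.
\end{proof}

\begin{proof}[Proof of the Main Result]
Let $s_1,\dots,s_k\in\mathcal S$. By Lemma 6, all joint moments of $(N_{s_i}(W_n))_{i\le k}$ converge to those of $(N^\infty_{s_i})_{i\le k}$. The limit has a finite exponential moment, so its moments determine its law, and the vectors converge in distribution. They take integer values, so \eqref{dual} with $m_i=i-1$ yields
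\[
\P\bigl(\theta_i(W_n)\le s_i,\ i=1,\dots,k\bigr)\longrightarrow\P\bigl(\chi_i\le s_i,\ i=1,\dots,k\bigr).
\]
Since $\mathcal S$ is dense in $\R$, this is the asserted convergence in distribution.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGZ} G. W. Anderson, A. Guionnet and O. Zeitouni, {\it An Introduction to Random Matrices}, Cambridge University Press, 2010.

\bibitem{BvH} A. S. Bandeira and R. van Handel, Sharp nonasymptotic bounds on the norm of random matrices with independent entries, {\it Ann. Probab.} {\bf 44} (2016), 2479--2506.

\bibitem{B} D. Banerjee, A new combinatorial approach for edge universality of Wigner matrices, arXiv:2201.00300.

\bibitem{BV} A. Bloemendal and B. Vir\'ag, Limits of spiked random matrices II, {\it Ann. Probab.} {\bf 44} (2016), 2726--2769.

\bibitem{EYY} L. Erd\H{o}s, H.-T. Yau and J. Yin, Rigidity of eigenvalues of generalized Wigner matrices, {\it Adv. Math.} {\bf 229} (2012), 1435--1515.

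\bibitem{FS} O. N. Feldheim and S. Sodin, A universality result for the smallest eigenvalues of certain sample covariance matrices, {\it Geom. Funct. Anal.} {\bf 20} (2010), 88--123.

\bibitem{F} P. J. Forrester, The spectrum edge of random matrix ensembles, {\it Nucl. Phys. B} {\bf 402} (1993), 709--728.

\bibitem{FR} P. J. Forrester and E. M. Rains, Inter-relationships between orthogonal, unitary and symplectic matrix ensembles, in {\it Random Matrix Models and Their Applications}, MSRI Publ. {\bf 40} (2001), 171--207. Numbering as in arXiv:solv-int/9907008.

\bibitem{HT} U. Haagerup and S. Thorbj{\o}rnsen, Random matrices with complex Gaussian entries, {\it Expo. Math.} {\bf 21} (2003), 293--337.

\bibitem{K} H.-G. Kwak, Operator limits of random matrices: Edge universality and sharp approximations, arXiv:2610.35808.

\bibitem{L} M. Ledoux, A recursion formula for the moments of the Gaussian orthogonal ensemble, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 45} (2009), 754--769.

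\bibitem{LY} J. O. Lee and J. Yin, A necessary and sufficient condition for edge universality of Wigner matrices, {\it Duke Math. J.} {\bf 163} (2014), 117--173.

\bibitem{P} S. P\'ech\'e, The largest eigenvalue of small rank perturbations of Hermitian random matrices, {\it Probab. Theory Related Fields} {\bf 134} (2006), 127--173.

\bibitem{RRV} J. A. Ram\'{\i}rez, B. Rider and B. Vir\'ag, Beta ensembles, stochastic Airy spectrum, and a diffusion, {\it J. Amer. Math. Soc.} {\bf 24} (2011), 919--944.

\bibitem{SS} Ya. Sinai and A. Soshnikov, A refinement of Wigner's semicircle law in a neighborhood of the spectrum edge for random symmetric matrices, {\it Funct. Anal. Appl.} {\bf 32} (1998), 114--131.

\bibitem{So} A. Soshnikov, Universality at the edge of the spectrum in Wigner random matrices, {\it Commun. Math. Phys.} {\bf 207} (1999), 697--733.

\bibitem{TV} T. Tao and V. Vu, Random matrices: universality of local eigenvalue statistics up to the edge, {\it Commun. Math. Phys.} {\bf 298} (2010), 549--572.

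\bibitem{TW1} C. A. Tracy and H. Widom, Level-spacing distributions and the Airy kernel, {\it Commun. Math. Phys.} {\bf 159} (1994), 151--174.

\bibitem{TW2} C. A. Tracy and H. Widom, On orthogonal and symplectic matrix ensembles, {\it Commun. Math. Phys.} {\bf 177} (1996), 727--754.

\bibitem{V} R. Vershynin, {\it High-Dimensional Probability}, Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
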